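# Factor analysis without moments or ellipticity: the minimax rate under casewise and cellwise contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the loading space of a factor model with $p$ series and $T$ observations. An adversary replaces a fraction $\varepsilon$ of the observations and a fraction $\eta$ of the entries of every series. Factors and noise need have no moments and need not be elliptical. If the weakest factor has strength $\lambda\le p$, we show that the minimax rate is the minimum of $1$ and

$$\sqrt{\frac{p}{\lambda T}}+\frac1\lambda+\frac{\varepsilon}{\sqrt\lambda}+\eta\sqrt{\frac p\lambda}.\tag{$*$}$$

A polynomial-time estimator attains this bound with $\sqrt\varepsilon$ in place of $\varepsilon$, which is optimal whenever $T\lesssim p$. It also recovers the number of factors. The main tool is a deterministic perturbation theorem in which the operator norm of the noise is replaced by that of the clipped noise.

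## 1. Introduction

Consider the factor model

$$x_t^0=Af_t+e_t\in\mathbb R^p,\qquad t=1,\dots,T,$$

where $A\in\mathbb R^{p\times r}$ has rank $r\ge1$. The targets are $r$ and the loading space $U=\operatorname{col}(A)$. Let $\lambda$ be the smallest eigenvalue of $A^\top A$, in units of the squared noise scale.

**Previous results.** For independent elliptical data with strong factors ($\lambda\asymp p$), He, Kong, Yu and Zhang [1] obtain the rate $T^{-1/2}+p^{-1}$ without moments. Cen, Yan and Cho [2] allow weak factors and a fraction $\varepsilon$ of anomalies at locations independent of the data. For $\lambda\asymp p^\alpha$ with $0<\alpha\le1$, their rate is

$$p^{1-\alpha}\,(T^{-1/2}+\varepsilon)+p^{-\alpha}.\tag{1}$$

They estimate $r$ when all factors are strong and $\varepsilon=o(p^{-1/4})$. They leave non-elliptical and serially dependent data as open directions.

Other work treats parts of the problem.

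- Truncation methods need more than two moments [3].
- Quantile factor analysis needs no noise moments, but its theory concerns the global minimizer of a nonconvex criterion on uncontaminated data [4, 5].
- A convex Huber estimator handles independent symmetric noise, with an error that grows with the largest signal entry [6].
- Shen and Xia [7] obtain the optimal linear dependence on the fraction of contaminated cells under Huber's model, for i.i.d. noise and a suitably initialized algorithm.
- For outlying observations, the minimax rate is known for Gaussian data with bounded spikes [8]. The fast algorithm of [9] has error of order $\sqrt{p/\lambda}$, which does not vanish even for strong factors.

**What is new.** We determine the minimax rate $(*)$ with both kinds of adversarial contamination, for weak and arbitrarily heterogeneous factors, without moments or ellipticity. The lower bound already holds for Gaussian data, so heavy tails cost only a constant factor.

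Consistent estimation is possible exactly when $\lambda\gg1+p/T+\eta^2p$. In particular, a small constant fraction of arbitrary observations does not prevent consistency. In the model of [2], our polynomial-time estimator improves (1) to

$$p^{(1-\alpha)/2}\,T^{-1/2}+\sqrt\varepsilon\,p^{-\alpha/2}+p^{-\alpha}.\tag{2}$$

The bound (2) is never larger in order, because $2\sqrt\varepsilon\,p^{-\alpha/2}\le\varepsilon+p^{-\alpha}$. For $T\asymp p$ and small fixed $\varepsilon>0$, it tends to zero for every $\alpha>0$, whereas (1) does so for no $\alpha$.

## 2. Results

### 2.1 Setting

We write $\|\cdot\|$ for the Euclidean or operator norm, $P_V$ for the orthogonal projector onto $V$, and $P_V^\perp=I-P_V$. The loss is $\mathrm d(V,U)=\|P_V-P_U\|$. For a set $G$ of times, $M_G$ is the corresponding column submatrix of $M$, and

$$\operatorname{av}_G y_t=\frac1T\sum_{t\in G}y_t .$$

The subscript is omitted when $G=[T]$. For positive semidefinite matrices, $S\approx_sS'$ means

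$$C^{-1}(S'+s^2I)\preceq S+s^2I\preceq C(S'+s^2I).$$

Put $\ell_t=Af_t$ and $L=(\ell_1,\dots,\ell_T)$. An adversary who sees all the data replaces at most $\eta T$ cells in each row, and then at most $\varepsilon T$ whole columns. We observe the result $X=(x_1,\dots,x_T)$.

Fix an integer $\mu\ge1$ and reals $\kappa\ge\sqrt\mu$ and $K\ge1$. Put $\varepsilon_0=1/(200\mu)$. Positive constants $c,C$ depend only on $(\mu,\kappa,K)$. The condition on the factors is

$$\operatorname{av}_{\{t:\|f_t\|^2\le\mu\}}f_tf_t^\top\succeq I_r,\qquad \#\{t:\|f_t\|>\kappa\}\le\varepsilon_0T.\tag{F}$$

Taking traces gives $r\le\mu$. Condition (F) involves no moments. By the ergodic theorem, after rescaling it holds eventually, for some $\mu$ and $\kappa$, for every stationary ergodic process whose marginal law is not concentrated on a proper linear subspace.

Let $\psi_s$ be the Euclidean projection onto a set $\mathcal K_s$, applied to matrices column by column. We treat two settings together.

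- **Cube.** Here $\mathcal K_s=[-s,s]^p$, so $\psi_s$ clips entries. We assume incoherence: every diagonal entry of $P_U$ is at most $\mu/p$.
- **Ball.** Here $\mathcal K_s$ is the ball of radius $s\sqrt p$. The space $U$ is arbitrary, and $\eta=0$.

The stochastic assumptions are as follows.

- **(N1)** The pairs $(f_t,e_t)$ are independent, and $(f_t,e_t)$ has the same law as $(f_t,-e_t)$.
- **(N2)** $\mathbb P(|e_{it}|>\sigma)\le\gamma$ in the cube setting, and $\mathbb P(\|e_t\|>\sigma\sqrt p)\le\gamma$ in the ball setting.
- **(N3)** $\|\mathbb E\,\psi_s(e_t)\psi_s(e_t)^\top\|\le K^2s^2$ for all $s\ge\sigma$.

Condition (N1) allows deterministic factors. By conditioning, it therefore covers any factor process independent of the noise. Condition (N2) only says that $\sigma$ bounds a fixed quantile of the noise. Condition (N3) is the usual weak cross-sectional correlation assumption, applied to the clipped noise. We set $\lambda=\lambda_{\min}(A^\top A)/\sigma^2$.

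In running times, eigendecompositions and convex programs are treated as exactly solvable in polynomial time.

### 2.2 The minimax rate

**Theorem 1.** There are constants $\gamma,c,C>0$ and estimators $\tilde U,\hat U$, depending only on $(X,\mu,\kappa,K,\sigma,\eta)$, with the following property. Assume (N1)–(N3), $\varepsilon\le\varepsilon_0$ and $\eta\le\gamma$. For $\delta\in(0,1)$ put

$$\xi=\sqrt{\frac p{\delta T}}+\eta\sqrt p+\frac1{\sqrt{\lambda\wedge p}},\qquad \pi=Cpe^{-cT}+\mathbb P(\text{(F) fails}).$$

Then, with probability at least $1-\delta-\pi$,

$$\mathrm d(\tilde U,U)\le C\,\frac{\xi+\varepsilon}{\sqrt\lambda},\qquad \mathrm d(\hat U,U)\le C\,\frac{\xi+\sqrt\varepsilon}{\sqrt\lambda}.$$

The estimator $\hat U$ is computable in polynomial time. If $\lambda\ge C(1+p/T+\eta^2p)$, then $\dim\hat U=r$ with probability at least $1-\pi$. In the ball setting the factor $p$ in $\pi$ can be dropped.

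**Theorem 2.** Let $p\ge16$ and $T\ge\log^2p$. Consider the models $x_t^0=af_t+e_t$ with independent $f_t\sim N(0,1)$ and $e_t\sim N(0,\Sigma_e)$, where

$$\tfrac12I\preceq\Sigma_e\preceq\tfrac32I,\qquad \sqrt{\lambda/p}\le a_i\le2\sqrt{\lambda/p}.$$

For every estimator there are such a model and an adversary under which the loss is at least $c\min\{1,(*)\}$ with probability at least $1/4$. Here $c$ is absolute.

After rescaling the factor, these Gaussian models belong to the cube setting with absolute constants (Section 7). Hence $(*)$ is the minimax rate for $\lambda\le p$, with no logarithmic factors. The polynomial-time estimator attains it whenever $\varepsilon\lesssim p/T+\eta^2p+1/\lambda$, and also when $\varepsilon\asymp1$.

### 2.3 A deterministic theorem

**Theorem 3.** Work in the cube setting and assume (F). There is a constant $\gamma_0>0$ with the following property. Let $X=L+E$, with $E$ arbitrary, and let $\tau,\nu>0$. Suppose some set $G$ of at least $(1-4\varepsilon_0)T$ columns satisfies:

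1. each row of $E_G$ has at most $\gamma_0T$ entries larger than $\gamma_0\tau$ in absolute value;
2. $\|\psi_\tau(E_G)\|\le\nu\sqrt T$.

Given $(X,\mu,\kappa,\tau,\nu)$, a randomized algorithm runs in time polynomial in $p$, $T$ and $\log(2+\tau/\nu)$. With probability at least $1-2^{-T}$ it returns $S$ and $\hat L$ such that

$$S\approx_\nu AA^\top,\qquad \|(\hat L-L)_{G'}\|_F\le C\nu\sqrt T$$

for some $G'$ with $|G'|\ge(1-6\varepsilon_0)T$. If the least singular value of $A$ satisfies $s_{\min}(A)\ge C\nu$, it also returns $r$ and a subspace $V$ with $\mathrm d(V,U)\le C\nu/s_{\min}(A)$.

This is the classical perturbation bound for an oracle who discards the outlying columns and sees $L+\psi_\tau(E)$. Neither the size of $L$ nor its condition number appears. No independence is assumed, and Section 7 applies the theorem to serially dependent noise.

### 2.4 The elliptical model

**Corollary 4.** Assume the model of [2], namely $x_t^0=\zeta_t y_t$ with $\zeta_t>0$ and $y_t$ i.i.d. $N(0,AA^\top+\Sigma_e)$. Suppose constants with $c_eI\preceq\Sigma_e\preceq C_eI$ and $r\le\bar r$ are known, and put $\lambda=\lambda_{\min}(A^\top A)$. Let an adversary replace a fraction $\varepsilon\le c(\bar r,c_e,C_e)$ of the observations. As $p,T\to\infty$, a polynomial-time estimator has loss

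$$O_P\Big(\sqrt{\tfrac p{\lambda T}}+\sqrt{\tfrac\varepsilon\lambda}+\tfrac1{\sqrt{\lambda(\lambda\wedge p)}}\Big).$$

It recovers $r$ with probability tending to one if $\lambda\ge C(1+p/T)$.

### 2.5 What is not claimed

The constants are not optimized. Theorem 1 takes $\sigma$ and $\eta$ as inputs, and its sharp rate uses serially independent noise.

We do not prove that $\sqrt\varepsilon$ is necessary in polynomial time, but there is evidence for it. Given contaminated samples $y_t$ from $N(m,\Sigma)$, with $\|m\|\le1$ and unknown $\Sigma\preceq I$, the vectors $(\sqrt\lambda,y_t)$ follow our model with $f_t\equiv1$. For $\lambda\ge1$, loss $o(\sqrt{\varepsilon/\lambda})$ would estimate $m$ to within $o(\sqrt\varepsilon)$. Statistical-query lower bounds suggest that, for small fixed $\varepsilon$, efficient algorithms need a nearly quadratic sample size for that task; see the discussion in [10].

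## 3. Subroutines for outlying columns

Assume (F). Call a time $t$ *core* if $\|f_t\|^2\le\mu$. For weights $w_t\in[0,1]$,

$$\sum_{t\text{ core}}(1-w_t)\le\frac T{2\mu}\quad\Longrightarrow\quad\operatorname{av}w_tf_tf_t^\top\succeq\tfrac12I.\tag{3}$$

Call a set $G$ *admissible* if $|G^c|\le6\varepsilon_0T$ and $\|f_t\|\le\kappa$ on $G$.

The first routine is a ridge version of the outlier removal of Dunagan and Vempala [11].

**Trim$(y,s)$.** Start with $H=[T]$ and maintain $S=\operatorname{av}_Hy_ty_t^\top$. While some $t\in H$ has $y_t^\top(S+s^2I)^{-1}y_t>16\mu$, delete it. Return $S$.

**Lemma 5.** If $y_t=Bf_t+n_t$ and $\operatorname{av}_G\|n_t\|^2\le s^2$ for an admissible $G$, then Trim returns $S\approx_sBB^\top$.

*Proof.* Let $H_0$ be the set of core times in $G$ with $\|n_t\|^2\le4\mu s^2$. It omits at most $T/(2\mu)$ core times. As long as $H_0\subseteq H$, (3) gives $BB^\top\preceq4(S+s^2I)$. Then every $t\in H_0$ has $y_t^\top(S+s^2I)^{-1}y_t\le8\mu+8\mu$. So no element of $H_0$ is ever deleted, which proves the lower bound.

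At termination, $y_ty_t^\top\preceq16\mu(S+s^2I)$ for all $t\in H$. Hence

$$S\preceq2\kappa^2BB^\top+2s^2I+96\mu\varepsilon_0(S+s^2I).$$

Since $96\mu\varepsilon_0<1/2$, the upper bound follows. ∎

The second routine is a spectral filter [12], with whitened multidirectional scores as in [13].

**Filter$(z,q,s)$.** Put $k=4q+1$. Start with $w\equiv1$ and maintain $S_w=\operatorname{av}w_tz_tz_t^\top$, with decreasingly ordered eigenpairs $(\theta_j,v_j)$. Eigenvalues beyond the dimension are zero. While $\theta_k>4s^2$, set

$$h_t=\sum_{j\le k}\frac{(v_j^\top z_t)^2}{\theta_j},\qquad w_t\leftarrow w_t\Big(1-\frac{h_t}{\max_{u:w_u>0}h_u}\Big).$$

Each round sets a positive weight to zero, so there are at most $T$ rounds.

**Lemma 6.** If $\lambda_{q+1}(\operatorname{av}_Gz_tz_t^\top)\le s^2$, the final weights satisfy $\sum_G(1-w_t)\le|G^c|$.

*Proof.* Fix a round, and let $\Gamma$ have rows $\theta_j^{-1/2}v_j^\top$ for $j\le k$. Then $\operatorname{av}w_th_t=k$. The matrix $\Gamma(\operatorname{av}_Gw_tz_tz_t^\top)\Gamma^\top$ is at most $I_k$, and has at most $q$ eigenvalues above $1/4$. Its trace $\operatorname{av}_Gw_th_t$ is therefore at most $q+k/4\le k/2$. So each round removes no more weight from $G$ than from $G^c$. ∎

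**Sketch$(Z,s)$.** Run Filter$(z,\mu,s)$ on the columns of $Z$. Let $P$ project onto the top $\min(4\mu,p)$ eigenvectors of $S_w$. Return Trim$(Pz,2\sqrt\mu\,s)$.

**Lemma 7.** If $\|(Z-L)_G\|\le s\sqrt T$ for an admissible $G$, then Sketch returns $S\approx_sAA^\top$.

*Proof.* Lemma 6 applies because $\operatorname{rank}L\le\mu$. Thus the weights $w_t1_G(t)$ satisfy (3). For a unit vector $v$ with $Pv=0$,

$$\tfrac12\|A^\top v\|^2\le\operatorname{av}_Gw_t(v^\top\ell_t)^2\le2v^\top S_wv+2s^2\le10s^2.$$

So $\|A-PA\|\le5s$, and $PAA^\top P\approx_sAA^\top$. Also $\operatorname{av}_G\|P(z_t-\ell_t)\|^2\le4\mu s^2$. Apply Lemma 5 with $B=PA$. ∎

Part (b) of the next lemma is what removes all dependence on the condition number.

**Lemma 8.** Let $S\approx_sAA^\top$ with constant $C_0$. Keep those eigenpairs $(D_j^2,v_j)$ of $S$ for which $D_j^2>4\mu C_0s^2$.

(a) At most $r$ pairs are kept. If $s_{\min}(A)\ge Cs$, exactly $r$ are kept, each has $D_j\ge c\,s_{\min}(A)$, and their span $V$ satisfies $\mathrm d(V,U)\le Cs/s_{\min}(A)$.

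(b) In the cube setting, let $W$ be the span of the clipped vectors $\tilde v_j=\psi_{\sqrt{\mu/p}}(v_j)$. Then $\|P_W^\perp A\|\le Cs$, and $\|w\|_\infty\le2\mu\|w\|/\sqrt p$ for all $w\in W$.

*Proof.* From $D_j^2v_jv_j^\top\preceq C_0(AA^\top+s^2I)$ we get $\|P_U^\perp v_j\|\le\sqrt{C_0}\,s/D_j$. Together with eigenvalue monotonicity, this gives (a).

For (b), incoherence puts $P_Uv_j$ in the cube onto which we project. Hence

$$\|\tilde v_j-v_j\|\le\sqrt{C_0}\,s/D_j\le1/(2\sqrt\mu).$$

The matrix with columns $\tilde v_j$ therefore has least singular value at least $1/2$, and its rows have norm at most $\mu/\sqrt p$. This gives the sup-norm bound. For a unit vector $u\perp W$,

$$u^\top Su\le\sum_{j\text{ kept}}D_j^2\|v_j-\tilde v_j\|^2+4\mu C_0s^2\le Cs^2.$$

Hence $\|A^\top u\|\le Cs$. ∎

## 4. Proof of Theorem 3

Put $\sigma=\gamma_0\tau$ and $\Omega=\{(i,t):t\in G,\ |E_{it}|>\sigma\}$. The constants below do not depend on $\gamma_0$, which is chosen last.

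### 4.1 An entrywise initial estimate

Draw a list $J$ of $k_0=\lceil8\mu\log(2\mu)\rceil$ independent uniform row indices. For each row $i$, run Trim at level $\sqrt{k_0+1}\,\sigma$ on the vectors $(x_{it},x_{Jt})\in\mathbb R^{k_0+1}$. Call the output $S_i$.

Remove from $G$ the times with $\|f_t\|>\kappa$, and the times at which one of these $k_0+1$ rows meets $\Omega$. The remaining set is admissible. Let $a_i^\top$ be row $i$ of $A$, and let $A_J$ consist of the rows in $J$. Lemma 5 gives, for all $\beta\in\mathbb R^{k_0}$,

$$\mathcal Q_i(\beta):=\binom1{-\beta}^{\!\top}(S_i+\sigma^2I)\binom1{-\beta}\asymp\|a_i-A_J^\top\beta\|^2+\sigma^2(1+\|\beta\|^2).\tag{4}$$

Let $\hat\beta_i$ minimize $\mathcal Q_i$. Accept $J$ if $\mathcal Q_i(\hat\beta_i)\le C\sigma^2$ for every $i$. Otherwise draw again, up to $T$ times.

Each draw is accepted with probability at least $1/2$. To see this, let $u_i^\top$ be the rows of an orthonormal basis matrix of $U$. The matrix Chernoff bound [14] gives

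$$\mathbb P\Big(\lambda_{\min}\Big(\sum_{j\in J}u_ju_j^\top\Big)\le\frac{k_0}{2p}\Big)\le re^{-k_0/(8\mu)}\le\frac12.$$

Outside this event, every $a_i$ equals $A_J^\top\beta$ for some $\beta$ with $\|\beta\|^2\le2\mu/k_0\le1$. Acceptance then follows from (4).

For an accepted $J$, put $M^0_{it}=\hat\beta_i^\top x_{Jt}$. Obtain $G'$ from $G$ by removing:

- the times with $\|f_t\|>\kappa$;
- the times at which a row of $J$ meets $\Omega$;
- the times, at most $\sqrt{\gamma_0}\,T$ of them, having more than $\sqrt{\gamma_0}\,p$ cells in $\Omega$.

The set $G'$ is admissible. By (4), for all $i$ and all $t\in G'$,

$$|M^0_{it}-L_{it}|\le\kappa\|a_i-A_J^\top\hat\beta_i\|+\sqrt{k_0}\,\sigma\|\hat\beta_i\|\le C\sigma\le\tau/4.\tag{5}$$

### 4.2 A contraction

For any matrix $M$ define

$$\bar M=M^0+\psi_{\tau/4}(M-M^0),\qquad\Phi(M)=\bar M+\psi_\tau(X-\bar M).$$

The map $\Phi$ acts entrywise and is 1-Lipschitz in each entry. In the analysis that follows, restrict all matrices to the columns $G'$.

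By (5), $\Phi(L)=L+\psi_\tau(E)$. For $(i,t)\notin\Omega$ we have $|X_{it}-\bar M_{it}|\le\tau$, so $\Phi(M)_{it}=X_{it}$ for every $M$. Consequently

$$|\Phi(M)-L-\psi_\tau(E)|\le|M-L|\,1_\Omega\quad\text{entrywise}.\tag{6}$$

Start with $Z^0=M^0$ and $s_0=\max(\tau\sqrt p,2\nu)$. Given $(Z^j,s_j)$, run Sketch$(Z^j,s_j)$, form $W$ as in Lemma 8(b), and set

$$Z^{j+1}=\Phi(P_WZ^j),\qquad s_{j+1}=\nu+s_j/2.$$

We claim that $\|Z^j-L\|\le s_j\sqrt T$ for all $j$. This holds for $j=0$ by (5). Assume it for $j$, and write

$$P_WZ^j-L=P_W(Z^j-L)-P_W^\perp L.$$

As in sparse-plus-low-rank decomposition [15], neither term can concentrate on $\Omega$. The first term has squared Frobenius norm at most $\mu s_j^2T$. The sup-norm bound on $W$ and the column sparsity of $\Omega$ give

$$\|P_W(Z^j-L)\,1_\Omega\|_F^2\le4\mu^3\sqrt{\gamma_0}\,s_j^2T,$$

where $1_\Omega$ multiplies entrywise. The row sparsity of $\Omega$ gives

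$$\|(P_W^\perp L)\,1_\Omega\|_F^2\le\gamma_0T\kappa^2\|P_W^\perp A\|_F^2\le C\gamma_0s_j^2T.$$

For small $\gamma_0$, (6) and hypothesis 2 now yield $\|Z^{j+1}-L\|\le(\nu+s_j/2)\sqrt T$. This proves the claim.

After $O(\log(2+\tau\sqrt p/\nu))$ rounds we have $2\nu\le s_j\le3\nu$. Return $S=\text{Sketch}(Z^j,s_j)$ and $\hat L=P_WZ^j$, with $W$ formed from $S$. Lemmas 7 and 8 and the decomposition above give all the assertions. ∎

## 5. Proof of Theorem 1

Rescale so that $\sigma=1$. We first obtain a pilot estimate from Theorem 3. When $T\gg p$, we refine it by a weighted Huber regression.

### 5.1 The pilot estimate

The following lemma avoids logarithmic losses. It uses the barrier method of [16], and part (a) is essentially from [17].

**Lemma 9.** Let $n_t\in\mathbb R^p$ be independent, with $\mathbb En_tn_t^\top\preceq I$.

(a) Let $a\in(0,1)$. With probability at least $1-e^{-2a^2T}$, some set $H$ with $|H^c|\le2aT$ satisfies $\|\sum_Hn_tn_t^\top\|\le4(p+T)/a$.

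(b) Some set $H$, determined by the matrices $n_tn_t^\top$, satisfies $\mathbb E|H^c|\le p$ and $\|\sum_Hn_tn_t^\top\|\le4T$.

*Proof.* Process the vectors in order, and let $S_t$ be the sum of $n_un_u^\top$ over accepted $u\le t$. Put

$$b_t=b_0+th,\qquad\phi_t=\operatorname{tr}(b_tI-S_t)^{-1},\qquad R=(b_tI-S_{t-1})^{-1}.$$

Then $\operatorname{tr}R\le\phi_{t-1}-h\operatorname{tr}R^2$. We accept $t$ only if $n_t^\top Rn_t\le1/2$, which preserves $S_t\prec b_tI$. Whether or not $t$ is accepted, the Sherman–Morrison formula gives

$$\phi_t\le\phi_{t-1}-h\operatorname{tr}R^2+2n_t^\top R^2n_t.$$

For (b), take $b_0=2T$ and $h=2$, and impose no other condition. Then $\phi_t$ is a supermartingale. Each rejection has probability at most $2\mathbb E\phi_{t-1}\le p/T$.

For (a), take $b_0=4p/a$ and $h=4/a$, and also require $2n_t^\top R^2n_t\le h\operatorname{tr}R^2$. Then $\phi_t\le a/4$ throughout. By Markov's inequality, each rejection has conditional probability at most $a/2+a/2$. Apply the Azuma–Hoeffding inequality. ∎

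Let $O$ be the set of replaced columns, and let $k_t$ be the number of individually replaced cells in column $t$. Thus $\operatorname{av}k_t\le\eta p$.

In the cube setting, let $\Omega_t$ consist of those replaced cells and the indices $i$ with $|e_{it}|>1$. By Hoeffding's inequality, with probability at least $1-pe^{-cT}$,

$$\text{every }i\text{ belongs to at most }3\gamma T\text{ of the sets }\Omega_t.\tag{7}$$

Take $3\gamma\le\gamma_0$ and the clipping level $\tau_1=1/\gamma_0$. Apply Lemma 9(a) to $\psi_{\tau_1}(e_t)/(K\tau_1)$ with $a=\varepsilon_0$. Discard the rejected columns, the set $O$, and the columns with $k_t>\eta p/\varepsilon_0$. At most $4\varepsilon_0T$ columns are discarded.

On the remaining columns, the replaced cells change the clipped noise by a matrix with absolute row sums at most $C\eta T$ and absolute column sums at most $C\eta p$. Its norm is at most $C\eta\sqrt{pT}$. Theorem 3 therefore gives

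$$S\approx_\nu AA^\top,\qquad\nu=C\big(1+\sqrt{p/T}+\eta\sqrt p\big).\tag{8}$$

In the ball setting, put $\Omega_t=\emptyset$. With probability at least $1-e^{-cT}$, at most $2\gamma T$ times have $\|e_t\|>\sqrt p$. At all other times $e_t=\psi_1(e_t)$. So Lemmas 9(a) and 7 give (8) for $S=\text{Sketch}(X,\nu)$.

We may assume $\lambda\ge C\nu^2$, since otherwise $\xi/\sqrt\lambda\ge c$ and the error bounds are trivial. Lemma 8(a) then recovers $r$, and gives $V$ with $\mathrm d(V,U)\le C\nu/\sqrt\lambda$.

If $p>T$ or $\eta^2p>1$, then $\nu\le C\xi$, and both estimators output $V$. From now on we may therefore assume $\nu\le C$.

### 5.2 The refined estimators

Let $\mathbf V$ be the matrix of kept eigenvectors, and let $D=\operatorname{diag}(D_j)$. Define the unknown matrices

$$Q=D^{-1}\mathbf V^\top A,\qquad\Theta^*=P_V^\perp AQ^{-1},\qquad\text{so that}\quad\ell_t=(\mathbf VD+\Theta^*)Qf_t.$$

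Restricting (8) to $V$ gives $cI\preceq QQ^\top\preceq CI$. Restricting it to $V^\perp$ gives $\|P_V^\perp A\|\le C$. So a constant $b\ge1$ bounds $\|Q^{-1}\|$, $2\sqrt\mu\|Q\|$ and $\|\Theta^*\|_F$. Put

$$\mathcal B=\{\Theta\in\mathbb R^{p\times r}:P_V\Theta=0,\ \|\Theta\|_F\le b\}.$$

For $\Theta\in\mathcal B$,

$$\mathrm d\big(\operatorname{col}(\mathbf VD+\Theta),U\big)\le\|(\Theta-\Theta^*)D^{-1}\|\le C\|\Theta-\Theta^*\|_F/\sqrt\lambda.\tag{9}$$

It remains to estimate $\Theta^*$. Set

$$\tau=2b^2+256\sqrt\mu,\qquad\psi=\psi_\tau,\qquad\rho=\frac\tau8\sqrt{\frac p\mu}.$$

The map $\psi$ is the gradient of the convex, coercive Huber function $\Psi(y)=\frac12\|y\|^2-\frac12\operatorname{dist}(y,\mathcal K_\tau)^2$.

A *fit* of $y$ on a subspace $W$ is a minimizer $m\in W$ of $\Psi(y-m)$. Its *residual* $R_W(y)=\psi(y-m)$ is orthogonal to $W$. By the variational inequality for projections, $R_W$ is the Euclidean projection onto $\mathcal K_\tau\cap W^\perp$. Hence it is odd, it is invariant under shifts in $W$, and

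$$\langle y-y',R_W(y)-R_W(y')\rangle\ge\|R_W(y)-R_W(y')\|^2.\tag{10}$$

Let $\hat m_t$ be a fit of $x_t$ on $V$, and let $\chi(u)=\min\{1,(2-u)_+\}$. Define

$$\hat f_t=D^{-1}\mathbf V^\top\hat m_t,\qquad\omega_t=\chi\Big(\frac{8\|R_V(x_t)\|}\rho\Big)\chi\Big(\frac{\|\hat f_t\|}b\Big),\qquad g_t(\Theta)=\omega_t\,R_V(x_t-\Theta\hat f_t)\,\hat f_t^\top.$$

Each $g_t$ is $4b^2$-Lipschitz in the Frobenius norm. Let $M$ be a large constant, and let $\varphi_M$ clip real numbers to $[-M,M]$. The two estimators are as follows.

- **The estimator $\tilde\Theta$** minimizes $\sup_{\|\Xi\|_F=1}|\operatorname{av}\varphi_M(\langle\Xi,g_t(\Theta)\rangle)|$ over $\Theta\in\mathcal B$.
- **The estimator $\hat\Theta$** uses the weights $w$ from Filter$(\operatorname{vec}g_t(0),0,M)$. It solves the convex program
$$\min_{\Theta\in\mathcal B,\ m_t\in V}\ \sum_tw_t\omega_t\,\Psi(x_t-\Theta\hat f_t-m_t).$$

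Let $\tilde U$ and $\hat U$ be the corresponding spaces in (9). We shall prove

$$\|\tilde\Theta-\Theta^*\|_F\le C(\xi+\varepsilon),\qquad\|\hat\Theta-\Theta^*\|_F\le C(\xi+\sqrt\varepsilon).\tag{11}$$

Since $\mathcal B$ is bounded, we may assume that $\xi$ and $\varepsilon$ are smaller than any convenient constant. We use repeatedly that $p^{-1/2}$, $\lambda^{-1/2}$ and $\sqrt\eta$ are at most $\xi$, and that $\vartheta:=\mathrm d(V,U)\le C\xi$. In particular, $p$ is large.

### 5.3 Stability of Huber fits

**Lemma 10.** Let $\|\psi(y)\|\le\rho$, $m\in U\cup V$ and $W\in\{U,V\}$. Then

$$\|P_W(\psi(y)-\psi(y-m))\|\ge\tfrac12\min(\|m\|,\rho).$$

In particular, if $\|\psi(y)\|<\rho/2$, every fit $m$ of $y$ on $W$ satisfies $\|m\|\le2\|P_W\psi(y)\|$.

*Proof.* For $m\neq0$, put $u=m/\|m\|$ and $m'=\min(\|m\|,\rho)u$. We first show

$$\|\psi(y)-\psi(y-m')-m'\|\le(\tfrac14+\vartheta)\|m'\|.\tag{12}$$

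In the ball setting no clipping occurs, and the left side is zero.

In the cube setting, first replace $m'$ by $P_Um'$. Its entries are at most $\sqrt{\mu/p}\,\|m'\|\le\tau/8$. Only coordinates with $|y_i|>\tau/2$ then contribute, and there are at most $p/(16\mu)$ of them. Their contribution has norm at most $\|m'\|/4$. The map $v\mapsto v+\psi(y-v)$ is 1-Lipschitz, so restoring $m'$ adds at most $\vartheta\|m'\|$. This proves (12).

Let $z=\psi(y)-\psi(y-m)$. Monotonicity of $\psi$ and (12) give $\langle u,z\rangle\ge(\frac34-\vartheta)\|m'\|$. Also $\|z\|\le\min(\|m\|,2\tau\sqrt p)\le16\sqrt\mu\,\|m'\|$. Hence

$$\|P_Wz\|\ge\langle u,z\rangle-\vartheta\|z\|\ge\|m'\|/2.$$

The last assertion follows because a fit satisfies $P_W\psi(y-m)=0$. ∎

### 5.4 Comparison with symmetric scores

Write $n_t=\psi(e_t)$ and $\tilde e_t=x_t-\ell_t$. Lemma 9(b) gives a set $H_1$, invariant under sign changes of the $e_t$, with $\operatorname{av}_{H_1}n_tn_t^\top\preceq CI$. With probability at least $1-\delta/2$, it satisfies $|H_1^c|\le2p/\delta$. For a small constant $c_1$, put

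$$H_2=\{t\in H_1\setminus O:\ \eta k_t\le1,\ k_t\le c_1^2p\}.$$

For $t\notin O$ and any $u$, the difference $\psi(\tilde e_t-u)-\psi(e_t-u)$ is a *cell vector*: it is supported on the replaced cells and has entries at most $2\tau$ in absolute value. For any cell vectors $o_t$ and any unit vector $v$, the row budget gives

$$\operatorname{av}_{H_2}|v^\top o_t|\le2\tau\eta\|v\|_1\le C\xi,\qquad\operatorname{av}_{H_2}(v^\top o_t)^2\le4\tau^2\operatorname{av}_{H_2}k_t\!\!\sum_{i\text{ replaced at }t}\!\!v_i^2\le4\tau^2.\tag{13}$$

Put $q_t=1+\|P_Un_t\|+\|P_V\psi(\tilde e_t)\|$. Since $U$ and $V$ have dimension at most $\mu$, we have $\operatorname{av}_{H_2}q_t^2\le C$. Let $H=\{t\in H_2:q_t\le c_1\sqrt p\}$. By Markov's inequality,

$$\beta:=|H^c|/T\le\varepsilon+\frac{2p}{\delta T}+\eta^2p+C\eta+\frac Cp\le\varepsilon+C\xi^2.\tag{14}$$

Define the ideal scores

$$n_t^*=R_U(e_t),\qquad\omega_t^*=\chi\Big(\frac{8\|n_t\|}\rho\Big)\chi\Big(\frac{\|Qf_t\|}b\Big),\qquad g_t^*=\omega_t^*\,n_t^*(Qf_t)^\top.$$

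For fixed $Q$, the score $g_t^*$ is an odd function of $e_t$.

**Lemma 11.** For all $\Xi$ with $\|\Xi\|_F=1$ and all $\Theta\in\mathcal B$,

$$\operatorname{av}_H|\langle\Xi,g_t(\Theta^*)-g_t^*\rangle|\le C\xi,\qquad\operatorname{av}_H\langle\Xi,g_t(\Theta)\rangle^2\le C,\qquad\operatorname{av}_{H_1}\langle\Xi,g_t^*\rangle^2\le C.$$

*Proof.* Call $t\in H$ *active* if $\omega_t+\omega_t^*>0$. At the other times in $H$, both scores vanish.

*Step 1: the fits and weights are accurate.* Fix an active $t$ and put $u=\hat m_t-\ell_t$. Then $\psi(\tilde e_t-u)=R_V(x_t)$ is orthogonal to $V$. There are two cases.

- If $\omega_t^*>0$, then $\|\psi(\tilde e_t)\|\le\rho/4+2\tau\sqrt{k_t}\le\rho$. Apply Lemma 10 at $y=\tilde e_t$, with displacement $m=u+\Theta^*Qf_t\in V$.
- If $\omega_t>0$, then $\|\psi(\tilde e_t-u)\|\le\rho$. Apply Lemma 10 at $y=\tilde e_t-u$, with displacement $-m$, where $m=u+\Theta^*\hat f_t\in U$.

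In both cases $\|m-u\|\le2b^2$. Taking $W=V$ gives $\frac12\min(\|m\|,\rho)\le q_t+2b^2<\rho/2$. Hence $\|u\|\le Cq_t$, and so

$$\|\hat f_t-Qf_t\|\le C\xi q_t,\qquad\big|\|R_V(x_t)\|-\|n_t\|\big|\le C\big(q_t+\sqrt{k_t}\big).\tag{15}$$

In particular $\|n_t\|\le\rho/3$, for small $c_1$. The map $(a,f)\mapsto\chi(a)\chi(\|f\|/b)f$ is Lipschitz, so

$$\|\omega_t\hat f_t-\omega_t^*Qf_t\|\le C\big(\xi q_t+\sqrt{k_t/p}\big).\tag{16}$$

The right side of (16) has mean square at most $C\xi^2$ over $H$.

*Step 2: the residuals are accurate.* Let $m_t^*$ be a fit of $e_t$ on $U$. Whenever $\|n_t\|<\rho/2$, Lemma 10 gives $\|n_t^*-n_t\|\le\|m_t^*\|\le2\|P_Un_t\|$. Therefore

$$\operatorname{av}_{\{t\in H_1:\|n_t\|<\rho/2\}}\,n_t^*n_t^{*\top}\preceq CI.\tag{17}$$

This proves the third assertion.

For active $t$, put $y=\tilde e_t-P_Vm_t^*$. Since $\|P_V^\perp m_t^*\|\le C\xi q_t$,

$$\psi(y)=n_t^*+o_t+O(\xi q_t)$$

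for a cell vector $o_t$. Here $O(\cdot)$ refers to the Euclidean norm. For small $c_1$, this gives $\|\psi(y)\|<\rho/2$. By Lemma 10,

$$R_V(\tilde e_t)=R_V(y)=\psi(y)+O(\|P_V\psi(y)\|).$$

Modulo $V$, the vector $x_t-\Theta^*\hat f_t$ equals $\tilde e_t+\Theta^*(Qf_t-\hat f_t)$. Using (15), we obtain

$$R_V(x_t-\Theta^*\hat f_t)=n_t^*+o_t+O\big(\|P_Vn_t^*\|+\|P_Vo_t\|+\xi q_t\big).\tag{18}$$

Because $n_t^*\perp U$, (17) bounds the mean square of $\|P_Vn_t^*\|$ over active times by $C\|P_VP_U^\perp\|_F^2\le C\xi^2$. Let $z_t=R_V(x_t-\Theta^*\hat f_t)-n_t^*$. By (13) and (18), for every unit vector $v$, the quantity $|v^\top z_t|$ has mean at most $C\xi$ and mean square at most $C$ over active times.

Finally,

$$g_t(\Theta^*)-g_t^*=z_t(\omega_t\hat f_t)^\top+n_t^*(\omega_t\hat f_t-\omega_t^*Qf_t)^\top.$$

Apply the bounds on $z_t$ to the columns of $\Xi$, and use (16), (17) and Cauchy–Schwarz for the second term. This proves the first assertion. The bounds on $z_t$ and (17) also prove the second assertion at $\Theta^*$. The Lipschitz property extends it to $\mathcal B$. ∎

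**Lemma 12.** With probability at least $1-\delta/2$, both for $\varphi=\varphi_M$ and for $\varphi$ the identity,

$$\sup_{\|\Xi\|_F=1}\big|\operatorname{av}_{H_1}\varphi(\langle\Xi,g_t^*\rangle)\big|\le C\xi.$$

*Proof.* The matrix $Q$ depends on the data, so we also take the supremum over all $Q$ with $\|Q\|,\|Q^{-1}\|\le b$. On this set, $g_t^*(Q)=0$ unless $\|f_t\|\le2b^2$. Hence

$$\|g_t^*(Q)\|_F\le C\sqrt p,\qquad\|g_t^*(Q)-g_t^*(Q')\|_F\le C\sqrt p\,\|Q-Q'\|.$$

By (N1), we may multiply the $e_t$ by independent uniform signs $\epsilon_t$ without changing the law of the clean data. This leaves $H_1$ unchanged and multiplies the $t$-th summand by $\epsilon_t$. Condition on everything except the signs.

The Rademacher contraction inequality [18, Theorem 4.12] bounds the $L^2$ norm of the supremum by $2/T$ times the $L^2$ norm of

$$\sup_QY_Q,\qquad Y_Q=\Big\|\sum_{H_1}\epsilon_tg_t^*(Q)\Big\|_F.$$

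By the Khintchine–Kahane inequality, $Y_Q$ has sub-Gaussian norm at most $C\sqrt{pT}$, and $Y_Q-Y_{Q'}$ has sub-Gaussian norm at most $C\sqrt{pT}\|Q-Q'\|$. The index set is bounded in $\mathbb R^{r^2}$. Dudley's entropy bound therefore gives $\mathbb E\sup_QY_Q^2\le CpT$. Markov's inequality finishes the proof. ∎

### 5.5 Curvature

**Lemma 13.** Let $\Theta\in\mathcal B$, $\Delta=\Theta-\Theta^*\ne0$ and $\Xi=\Delta/\|\Delta\|_F$. Put $a_t=\langle\Xi,g_t(\Theta^*)-g_t(\Theta)\rangle$. Then

$$0\le a_t\le4b^2\|\Delta\|_F\ \text{ for every }t,\qquad\operatorname{av}a_t\ge c\|\Delta\|_F.$$

*Proof.* The upper bound is the Lipschitz property. By (10),

$$\|\Delta\|_F\,a_t\ge\omega_t\|R_V(x_t-\Theta^*\hat f_t)-R_V(x_t-\Theta\hat f_t)\|^2\ge0.\tag{19}$$

Let $H_0$ consist of the core times in $H$ with $q_t\le C$, and with $|\Omega_t|\le\sqrt{3\gamma}\,p$ (cube) or $\|e_t\|\le\sqrt p$ (ball). For large $C$ and small $\gamma$, it omits at most $T/(2\mu)$ core times.

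On $H_0$, the choice of $\tau$ gives $\|n_t\|,\|\psi(\tilde e_t)\|\le\rho/16$ for small $\gamma$. Also $\|Qf_t\|\le b/2$. So $\omega_t^*=1$, and then $\omega_t=1$ by (15). From (3) and (15),

$$\operatorname{av}_{H_0}\hat f_t\hat f_t^\top\succeq I/(4b^2).$$

Fix $t\in H_0$. For any $\Theta'\in\mathcal B$, put $u=\Theta'\hat f_t-\Theta^*Qf_t$, so that $\|u\|\le2b^2$. Then

$$R_V(x_t-\Theta'\hat f_t)=\psi(\tilde e_t-u-m),$$

where the fit $m\in V$ has $\|m\|\le C$ by Lemma 10.

In the cube setting, $\|m\|_\infty\le(\sqrt{\mu/p}+\vartheta)C\le1$, so no coordinate outside $\Omega_t$ is clipped. In the ball setting, nothing is clipped. Outside $\Omega_t$, the difference of residuals in (19) therefore equals $\Delta\hat f_t+m'$ for some $m'\in V$.

These two summands are orthogonal. Moreover $\|m'_{\Omega_t}\|\le(\sqrt{\mu|\Omega_t|/p}+\vartheta)\|m'\|\le\|m'\|/2$. So the middle term of (19) is at least

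$$\|\Delta\hat f_t\|^2+\|m'\|^2-2\|(\Delta\hat f_t)_{\Omega_t}\|^2-2\|m'_{\Omega_t}\|^2\ \ge\ \|\Delta\hat f_t\|^2-2\|(\Delta\hat f_t)_{\Omega_t}\|^2.$$

By (7), its average over $H_0$ is at least $\big(\frac1{4b^2}-6\gamma b^2\big)\|\Delta\|_F^2$. The constant $b$ does not depend on $\gamma$, so taking $\gamma$ small completes the proof. ∎

### 5.6 Proof of (11)

**The estimator $\tilde\Theta$.** By Lemmas 11 and 12, its objective at $\Theta^*$ is at most $C\xi+2M\beta$. The same bound therefore holds at $\tilde\Theta$. With the notation of Lemma 13 for $\Theta=\tilde\Theta$,

$$\operatorname{av}\big[\varphi_M(\langle\Xi,g_t(\Theta^*)\rangle)-\varphi_M(\langle\Xi,g_t(\tilde\Theta)\rangle)\big]\le2C\xi+4M\beta.$$

Every summand is nonnegative. By Lemma 11 and Chebyshev's inequality, it equals $a_t$ except at a fraction $\beta+C/M^2$ of the times. For large $M$ and small $\beta$, Lemma 13 shows that the left side is at least $c\|\Delta\|_F/2$. Now (14) gives the first bound in (11).

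**The estimator $\hat\Theta$.** By Lemmas 11 and 6, $\operatorname{av}(1-w_t)\le2\beta$. The stopping rule of Filter and the Lipschitz property give

$$\operatorname{av}w_t\langle\Xi,g_t(\Theta^*)\rangle^2\le C\qquad\text{whenever }\|\Xi\|_F=1.$$

Use the notation of Lemma 13 for $\Theta=\hat\Theta$. First-order optimality says that $\operatorname{av}w_t\langle\Xi,g_t(\hat\Theta)\rangle\ge0$. Hence, for small $\beta$,

$$\begin{aligned}\tfrac c2\|\Delta\|_F\le\operatorname{av}w_ta_t&\le\operatorname{av}w_t\langle\Xi,g_t(\Theta^*)\rangle\\&\le\operatorname{av}_H\langle\Xi,g_t(\Theta^*)\rangle+C\sqrt\beta\\&\le\operatorname{av}_{H_1}\langle\Xi,g_t^*\rangle+C\xi+C\sqrt\beta.\end{aligned}$$

The last two steps use Cauchy–Schwarz, the preceding weighted bound and Lemma 11. Lemma 12 and (14) give the second bound in (11). Together with (9), this proves Theorem 1. ∎

## 6. Proof of Theorem 2

For $h\in(0,1]$, consider the loadings $a_\omega=\sqrt{\lambda/p}\,(\mathbf 1+h\omega)$, where $\omega\in\{0,1\}^p$ vanishes on the first $\lceil p/2\rceil$ coordinates.

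For two such vectors $a,a'$ and any scalar $s$, the common coordinates give $\|a-sa'\|\ge|1-s|\sqrt{\lambda/2}$. It follows that $\|a-a'\|\le4\|a-sa'\|$. So if the two patterns differ in at least $cp$ places, the loading spaces are at distance at least $ch$.

It suffices to obtain each term of $(*)$ separately. In each case we take $h=c\min\{1,\text{that term}\}$. In the first three cases $\Sigma_e=I$.

**Sampling.** Even if the factors are revealed, the Kullback–Leibler divergence between two models is at most $T\lambda h^2/2\le c^2p/2$. The Varshamov–Gilbert bound supplies exponentially many patterns at Hamming distance of order $p$. Fano's inequality gives the term $\sqrt{p/(\lambda T)}$.

For the remaining terms, let $a$ and $a'$ correspond to the zero pattern and the full pattern. It suffices to couple the observed data so that they coincide with probability at least $1/2$.

**Columns.** Use the same factors in both models, and couple each column maximally given its factor. The two versions of a column differ with probability at most $\|a-a'\|\le c\varepsilon$. By Markov's inequality, at most $\varepsilon T$ columns differ with probability at least $1/2$. On this event, the adversary turns the first sample into the second.

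**Cells.** We may assume $\eta\ge T^{-1/2}$, since otherwise the sampling term dominates. Couple each cell maximally given the factors. A cell differs with probability at most $h\sqrt{\lambda/p}\le c\eta$, independently over time. Since $\eta T\ge\log p$, the probability that some row exceeds its budget is at most $p(ec)^{\eta T}\le1/2$.

**Identifiability.** If $h\le1/(6\lambda)$, then $\|aa^\top-a'a'^\top\|\le1/2$. The models $(a,I)$ and $(a',I+aa^\top-a'a'^\top)$ are both allowed, and they have the same law. ∎

## 7. Examples and proof of Corollary 4

**Independent coordinates.** For independent symmetric coordinates with arbitrary laws, (N3) holds in the cube setting with $K=1$. If the $e_t$ are i.i.d. with independent coordinates, and are independent of the factors, symmetry is unnecessary. One applies Theorem 1 to $x_{2t}-x_{2t-1}$, with $\varepsilon$ and $\eta$ doubled and (F) imposed on the differenced factors.

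**Finite variance.** If $\mathbb Ee_te_t^\top\preceq\sigma_0^2I$, then (N2) and (N3) hold in the ball setting with $K=1$ and $\sigma=\sigma_0/\sqrt\gamma$.

**Dependence across series and time.** Let $e_{it}=\phi_{it}(g_{it})$, where the $\phi_{it}$ are arbitrary odd functions. Let $(g_{it})$ be jointly Gaussian with standard normal marginals and a $pT\times pT$ correlation matrix of norm at most $K^2$. The Hölder inequality of Chen, Dafnis and Paouris [19] states that, for nonnegative functions $F_{it}$,

$$\mathbb E\prod_{i,t}F_{it}(g_{it})\le\prod_{i,t}\big(\mathbb EF_{it}(g_{it})^{K^2}\big)^{1/K^2}.$$

With Hoeffding's lemma, this gives, for every matrix $B$,

$$\mathbb E\exp\Big(\sum_{i,t}B_{it}\psi_s(e_{it})\Big)\le\exp\big(K^2s^2\|B\|_F^2/2\big).$$

Thus (N3) holds in the cube setting. This covers the Gaussian noise of Theorem 2. Since (N3) is preserved under mixtures, it also covers independent random rescalings of the cells.

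A net argument bounds the norm of the clipped noise matrix by $Cs(\sqrt p+\sqrt T)$ with probability at least $1-e^{-T}$. Under (N2), the same Hölder inequality applied to the indicators of $|e_{it}|>\sigma$ gives (7). So, when (F) holds, the argument of Section 5.1 applies without serial independence. With probability at least $1-Cpe^{-cT}$, it yields loss at most

$$C\,\frac{1+\sqrt{p/T}+\eta\sqrt p}{\sqrt\lambda}$$

in polynomial time, and recovers $r$ once $\lambda\ge C(1+p/T+\eta^2p)$. By Theorem 2, this rate is optimal when $T\lesssim p$ or $\varepsilon\asymp1$.

**Proof of Corollary 4.** Here constants depend on $(\bar r,c_e,C_e)$. Normalize each nonzero observation to unit length. The clean observations become $y_t/\|y_t\|$.

Let $U'$ be a leading $r$-dimensional eigenspace of $\Sigma=AA^\top+\Sigma_e$. The Davis–Kahan theorem gives $\mathrm d(U',U)\le C/\lambda$. Write $y_t=A'g_t+y_t^\perp$, where:

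- $\operatorname{col}(A')=U'$ and $A'^\top A'\succeq\lambda I$;
- $g_t\sim N(0,I_r)$;
- $y_t^\perp$ is an independent Gaussian vector in $U'^\perp$, with covariance eigenvalues in $[c_e,C_e]$ on that space.

Put $\varsigma=\sqrt{\operatorname{tr}\Sigma}$ and $R_t=\varsigma/\|y_t\|$. Then

$$\frac{y_t}{\|y_t\|}=\frac{A'}\varsigma\,(R_tg_t)+\frac{R_ty_t^\perp}\varsigma.$$

This factor model satisfies (N1). We have $\mathbb ER_t^{-2}=1$ and $\mathbb E\exp(-uR_t^{-2})\le(1+2u)^{-1/2}$ for $u>0$. So $R_t$ is bounded away from zero and infinity in probability, uniformly in $\Sigma$. After a constant rescaling of the factors, (F) therefore holds with probability tending to one. Also, (N2) holds in the ball setting for every $\sigma\ge C/\varsigma$.

The clipped noise is a multiple of $y_t^\perp/\|y_t^\perp\|$ of length at most $s\sqrt p$. Moreover,

$$\mathbb E\,\frac{y_t^\perp y_t^{\perp\top}}{\|y_t^\perp\|^2}\preceq\frac{C_e}{c_e(p-r)}\,I.$$

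This gives (N3).

It remains to choose $\sigma\asymp1/\varsigma$ from the data. Following the blocking idea of [2], split the sample into blocks of $\bar r+1$ columns. The least singular value of a clean block $(y_t)$ is of order $\sqrt p$ in probability. The lower bound follows from $\Sigma\succeq c_eI$, and the upper bound holds because the component in $U'$ has rank at most $\bar r$.

After normalization, this singular value lies in $[c,C]\sqrt p/\varsigma$ with probability at least $0.9$. For small $\varepsilon$, its median $\hat s$ over the observed blocks lies in the same interval with probability tending to one.

Take $\sigma$ to be a large constant times $\hat s/\sqrt p$, rounded up to a power of two. With probability tending to one, it is one of a bounded number of deterministic values, each of order $1/\varsigma$ and each satisfying (N2). Theorem 1 and a union bound over these values complete the proof. ∎
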